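\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{customtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}

\title{Decidability of $\F_q((t))$ with Frobenius, valuation\\ and residue pairing}
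\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\F_q((t))$ is decidable in a language containing addition, Frobenius, multiplication by algebraic constants, the valuation with its value group, angular components, and the bilinear form given by the constant coefficient of $xy$. In particular, $\F_q((t))$ is decidable as a valued module over the ring of additive polynomials. This follows from a model completeness theorem relative to the value group, and no resolution of singularities is assumed. Adding the corresponding trilinear form recovers the whole field structure, which we do not decide.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of $\Q_p$ is decidable by the theorems of Ax and Kochen \cite{AK} and Ershov \cite{Er}. It is not known whether the same holds for $\F_q((t))$. In characteristic $p$, complete answers exist for tame fields. Kuhlmann proved an Ax--Kochen--Ershov principle for them \cite{Ku16}, and Lisinski showed that tame Hahn fields with decidable residue field and value group are decidable in $\cL_t$, the language of valued fields with a constant for $t$ \cite{Li}. These fields are perfect. For the imperfect field $\F_q((t))$, the results on the full language concern existential sentences. Without $t$ these are decidable \cite{AF16}. With $t$ they are decidable under resolution of singularities \cite{DS} or a consequence of it \cite{ADF}, and unconditionally when there are at most three quantifiers \cite{AF26}.

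A second approach allows all quantifiers and restricts multiplication. Kuhlmann showed that additive polynomials account for properties of $\F_q((t))$ which the obvious axioms miss \cite{Ku01}, and van den Dries asked for the model theory of this field as a valued module over the ring of additive polynomials; see \cite[Section 2]{Ku06}. Van den Dries and Kuhlmann proved that images of additive polynomials have the optimal approximation property \cite{DK}. Rohwer obtained model completeness for the module \cite{Ro}, and Onay obtained decidability \cite{On}. In the last two works the valuation enters through predicates for fixed balls. As is pointed out in \cite[Section 2.5]{Ku06}, this is weaker than having the binary relation $v(x)\le v(y)$.

We treat the valuation in full and add a part of the multiplication. Let $k$ be the field of those elements of $\F_q((t))$ which are algebraic over $\F_q(t)$, and put
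$$\psi\Big(\sum_n x_nt^n\Big)=\Tr_{\F_q/\F_p}(x_0).$$
The language $\cL_1$ has addition, Frobenius, multiplication by each element of $k$, the map $\psi$, the angular components of all orders, and the valuation onto a sort $(\Z,+,<)$. The language $\cL_2$ also has the pairing $\psi(xy)$. Precise definitions are in Section~\ref{sec:lang}. Our main theorem is as follows.

\begin{customtheorem}\label{thm:main}
The $\cL_2$-theory of $\F_q((t))$ is decidable. In particular, $\F_q((t))$ is decidable as a module over the ring of additive polynomials with coefficients in $k$, equipped with the relation $v(x)\le v(y)$.
\end{customtheorem}

All of $\cL_2$ is definable in $\cL_t$. It goes beyond the setting of modules: $\psi(xy)$ is the pairing of local duality, and the formula $\psi(xy)=0$ has the independence property. In the other direction,
$$z=xy\iff\forall u\ \big(\psi(uxy)=\psi(uz)\big).$$
So the $\cL_t$-structure is what one gets by adding the trilinear form $\psi(xyz)$. Theorem~\ref{thm:main} covers degrees one and two. It falls short of degree three, and the decidability of $\F_q((t))$ in $\cL_t$ is not settled here.

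We deduce Theorem~\ref{thm:main} from the following Ax--Kochen--Ershov principle, in which the value group may carry any additional structure.

\begin{theorem}\label{thm:ake}
Let $n\in\{1,2\}$, and consider $\F_q((t))$ in $\cL_n$ with an arbitrary expansion $\cZ$ of $(\Z,+,<)$ as its value sort.
\begin{enumerate}
\item Every formula is effectively equivalent to one whose quantifiers over the field are all existential.
\item Every sentence is effectively equivalent to a sentence about $\cZ$. Every subset of $\Z^r$ definable with parameters is definable in $\cZ$.
\item The algebraic series $k$, together with $\cZ$, form an elementary substructure.
\end{enumerate}
\end{theorem}

For an outermost existential block, the same method handles every degree.

\begin{theorem}\label{thm:poly}
One can decide whether $\F_q((t))$ satisfies a sentence
$$\exists x\ \big(\varphi(x)\wedge\psi(P_1(x))=c_1\wedge\dots\wedge\psi(P_L(x))=c_L\big),$$
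where $x$ is a tuple, $\varphi$ is any $\cL_2$-formula, $P_1,\dots,P_L\in k[x]$ are arbitrary polynomials, and $c_1,\dots,c_L\in\F_p$.
\end{theorem}

The proofs have three ingredients. We first parametrise the solutions of a system of additive inequalities, uniformly in all the radii. Applied to the dual system, this shows that an inhomogeneous system has a bounded number of solutions which are nearly optimal for all radii at once. Around each of these, the conditions involving $\psi$ are settled by a character sum.

\section{Preliminaries}

\subsection{Laurent series}

Throughout, $K=\F_q((t))$, $\cO=\F_q[[t]]$, and $p$ is the characteristic. We put $B_r=t^r\cO$ for $r\in\Z$, and $B_{-\infty}=K$, $B_\infty=0$. For $x\neq0$, the angular component $\ac_m(x)$ is the polynomial of degree less than $m$ congruent to $t^{-v(x)}x$ modulo $t^m$. We set $\ac_m(0)=0$.

Let $d$ be a power of $p$. Each $x\in K$ is uniquely of the form $\sum_{0\le e<d}t^e\lambda_{d,e}(x)^d$. The maps $\lambda_{d,e}$ are additive and send $k$ to $k$. Writing $\lambda_d$ for $\lambda_{d,0}$, we have
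\begin{equation}\label{eq:lambda}
v(x)=\min_e\big(e+d\,v(\lambda_{d,e}(x))\big),\qquad \psi(xy^d)=\psi(\lambda_d(x)y).
\end{equation}

For $x,y\in K^n$ let $x\cdot y=\sum x_iy_i$. The pairing $\psi(x\cdot y)$ identifies $K^n$ with its Pontryagin dual \cite[Chapter II, \S5]{We}. If $S^\perp$ denotes the annihilator of a subgroup $S$, then $S^{\perp\perp}$ is the closure of $S$, and $B_r^\perp=B_{1-r}$.

We also use the following consequence of Greenberg's approximation theorem \cite{Gr}.

\begin{theorem}\label{thm:greenberg}
The solutions in $k^n$ of a system of polynomial equations over $k$ are dense among its solutions in $K^n$.
\end{theorem}

\subsection{Languages and algorithms}\label{sec:lang}

The language $\cL_1$ has a field sort and a value sort $(\Z,+,<)$. On the field sort it has $+$, $0$, $1$, the map $x\mapsto x^p$, the maps $x\mapsto cx$ for $c\in k$, and predicates $\ac_m(x)=b$ and $\psi(x)=c$. The sorts are joined by $v$. As a function symbol, $v$ takes the value $0$ at $0$; everywhere else in the paper $v(0)=\infty$. The language $\cL_2$ has in addition the binary predicates $\psi(xy)=c$ for $c\in\F_p$.Elements of $k$ are given by a polynomial equation and sufficiently many initial coefficients. The field operations, the maps $\lambda_{d,e}$, the valuation and all coefficients are then computable.

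\begin{remark}
These symbols are definable in $\cL_t$. The kernel of $\psi$ is
$$\{z^p-z\mid z\in K\}+tK^p+\dots+t^{p-1}K^p.$$
If $N=|(\cO/t^m)^\times|$ and $x\neq0$, then $\ac_m(x)=b$ exactly when $x=t^iy^Nu$ with $0\le i<N$ and $u$ a unit congruent to $b$ modulo $t^m$.
\end{remark}

When the value sort is an expansion $\cZ$, we call a formula \textbf{existential} if it is built by $\wedge$, $\vee$ and $\exists$ from quantifier-free formulas and from arbitrary $\cZ$-formulas, into which terms of the form $v(\tau)$ may be substituted. A \textbf{Presburger} formula is a formula of $(\Z,+,<)$. Finite data and the values $\pm\infty$ are coded by integers. For a tuple $\gamma$ and an integer $C$, we write $\gamma+C$ for the result of adding $C$ to every entry.

For a tuple $y$ in $K$, let $\inv_M(y)$ be the list of all $v(y_i)$, $\ac_M(y_i)$ and $\psi(y_i)$. When we work in $\cL_2$ it also contains all $\psi(y_iy_j)$. The relation $\inv_M(y)=\epsilon$ is quantifier-free.

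An \textbf{additive polynomial} is a sum of monomials $cx_j^{d}$ with $c\in k$ and $d$ a power of $p$.

\begin{definition}\label{def:basic}
Let $I$ and $I_\infty$ be disjoint finite sets, and let $A_i(x,z)$ be additive polynomials. A \textbf{linear condition} is a formula in $x$ and $\gamma\in\Z^I$ of the form
\begin{equation}\label{eq:lin}
\exists z\ \Big(\bigwedge_{i\in I_\infty}A_i(x,z)=0\ \wedge\ \bigwedge_{i\in I}A_i(x,z)\in B_{\gamma_i}\Big).
\end{equation}
A \textbf{basic formula} $\theta(x,\gamma)$ has the form
\begin{equation}\label{eq:basic}
\exists z\ \Big(\bigwedge_{i\in I_\infty}A_i(x,z)=0\ \wedge\ \bigwedge_{i\in I}A_i(x,z)\in b_it^{\gamma_i}+B_{\gamma_i+m}\ \wedge\ \bigwedge_{l=1}^L\psi(P_l(x,z))=c_l\Big),
\end{equation}
where $m\ge1$ and $b_i\in\F_q[t]$. In $\cL_1$ each $P_l$ is a variable. In $\cL_2$ it may also be a product of two variables.
\end{definition}

A subgroup is \textbf{linearly definable} if it is given by a linear condition with integers substituted for $\gamma$. This class is closed under products, intersections, and images and preimages under additive polynomials.

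\begin{lemma}\label{lem:normal}
Every existential formula $\varphi(x,\delta)$, with $\delta$ in the value sort, is effectively equivalent to a finite disjunction of formulas $\exists\gamma\,(\Phi(\gamma,\delta)\wedge\theta(x,\gamma))$, where $\Phi$ is a $\cZ$-formula and $\theta$ is basic.
\end{lemma}

\begin{proof}
Move the existential quantifiers to the front. Replace the constant $1$ by a new variable $u$, subject to $u^p=u$ and $u\in1+B_1$. Each field term $\tau$ is now an additive polynomial; name it by a new variable $z_\tau$. Let $m\geq 1$ bound the orders of the angular components that occur. For each $\tau$, distinguish the case $z_\tau=0$ from the cases $z_\tau\in bt^{\gamma_\tau}+B_{\gamma_\tau+m}$, where $\deg b<m$ and $b(0)\ne0$. Distinguish also the values of $\psi$ that occur. In each case the matrix becomes a $\cZ$-formula.
\end{proof}

\subsection{Algebraic series}\label{sec:series}

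An \textbf{elementary group} is a finite product $D=\prod D_j$ with $D_j\in\{K,\cO,\F_p\}$. Its coordinates are written $w_j$. A \textbf{radius} on $D$ is a tuple $\rho$ such that $\rho_j\in\Z\cup\{-\infty\}$ if $D_j=K$, $\rho_j\in\N$ if $D_j=\cO$, and $\rho_j=0$ if $D_j=\F_p$. It defines the box
$$D(\rho)=\prod_j(D_j\cap B_{\rho_j}).$$

Let $\cS(D)$ be the ring of series $f=\sum c_\alpha w^\alpha$, with $c_\alpha\in K$ tending to $0$, which are algebraic over $\F_q(t,w)$ and have bounded degree in the coordinates with $D_j=K$. These series converge on $D$, and their coefficients lie in $k$. Put
$$f[\rho]=\min_{c_\alpha\neq0}\big(v(c_\alpha)+\alpha\cdot\rho\big),$$
with $0\cdot(-\infty)=0$ and $0[\rho]=\infty$. Then $f$ maps $D(\rho)$ into $B_{f[\rho]}$. All the operations that we perform on such series are effective; see Appendix~\ref{app}.

\begin{lemma}\label{lem:window}
Given $f\in\cS(D)$ and $C\in\N$, one can compute a finite set $X$ of exponents such that $v(c_\alpha)+\alpha\cdot\rho>f[\rho]+C$ for all $\alpha\notin X$ and all $\rho$ with $f[\rho]$ finite. Hence $f[\rho]$ is a Presburger function of $\rho$. Moreover, for fixed $\beta_j\in\F_q[t]$, the coefficient of $t^\gamma$ in $f((\beta_jt^{\rho_j})_j)$ is a Presburger function of $(\rho,\gamma)$ on the set where $\rho$ is finite and $\gamma\le f[\rho]+C$.
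\end{lemma}

\begin{proof}
Sort the monomials of $f$ into finitely many groups according to their exponents in the $K$-coordinates. By Dickson's lemma, each group has finitely many minimal exponents $\alpha_0$. If $\alpha\ge\alpha_0$ lies in the same group, then
$$v(c_\alpha)+\alpha\cdot\rho\ge f[\rho]+v(c_\alpha)-v(c_{\alpha_0}),$$
because the remaining radii are non-negative. Since $c_\alpha\to0$, this gives $X$.

Only $\alpha\in X$ contribute to the coefficient of $t^\gamma$. The contribution of $\alpha$ is the coefficient of $t^{\gamma-\alpha\cdot\rho}$ in the fixed element $c_\alpha\beta^\alpha$. It vanishes unless $\gamma-\alpha\cdot\rho\ge v(c_\alpha)$, and we always have $\gamma-\alpha\cdot\rho\le v(c_\alpha)+C$. So only finitely many values of $\gamma-\alpha\cdot\rho$ matter.
\end{proof}

\begin{definition}\label{def:A}
Let $\cA\subset\cS(\cO)$ be the smallest set of series $\sum_d c_dw^d$, with $d$ ranging over powers of $p$, which contains $w$ and is closed under
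\begin{enumerate}[(i)]
\item sums, $p$-th powers, and multiplication by elements of $k$;
\item $f\mapsto f\circ g$, where $g\in\cA$ has coefficients in $\cO$;
\item the compositional inverse of a series $w+\sum_{d>1}c_dw^d$ with all $c_d\in t\cO$;
\item $f\mapsto\lambda_{d_0,e}\circ f=\sum_d\lambda_{d_0,e}(c_d)w^{d/d_0}$, provided $f$ has no exponent smaller than $d_0$.
\end{enumerate}
A function $\sum_j f_j(w_j)$ on an elementary group is \textbf{admissible} if $f_j\in\cA$ when $D_j=\cO$, $f_j$ is an additive polynomial when $D_j=K$, and $f_j=cw_j$ with $c\in k$ when $D_j=\F_p$. A homomorphism $g:D'\to D$ is a \textbf{substitution} if $f\circ g$ is admissible for every admissible $f$ on $D$.
\end{definition}

Thus a substitution into $K^n$ is an $n$-tuple of admissible functions. Elements of $\cA$ map $k\cap\cO$ into $k$. The graph of an admissible function is linearly definable, as one sees by induction over (i)--(iv).

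\section{The \texorpdfstring{$\cL_2$}{L2}-theory of \texorpdfstring{$\F_q((t))$}{Fq((t))}}

\subsection{Systems of additive inequalities}

Let $F_i$, for $i\in I\cup I_\infty$, be admissible functions on an elementary group $D$. For $\gamma\in\Z^I$ put
$$H(\gamma)=\{w\in D\mid F_i(w)=0\text{ for }i\in I_\infty,\ v(F_i(w))\ge\gamma_i\text{ for }i\in I\}.$$
We shall show that, up to a bounded change of $\gamma$, these groups are images of boxes under finitely many substitutions.

\begin{definition}
A \textbf{cell} is a subset of $\Z^I$ defined by finitely many inequalities of the forms $\gamma_i\ge c$, $\gamma_i\le c$ and $p^a\gamma_i\le p^b\gamma_{i'}+c$. A \textbf{parametrisation} of $H$ on a cell, with error $C\in\N$, consists of a substitution $g:D'\to D$ and a radius $\rho(\gamma)$ on $D'$. Each entry of $\rho(\gamma)$ must be constant or of the form $\lfloor(\gamma_i+c)/p^a\rfloor$, and for $\gamma$ in the cell we require
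\begin{enumerate}[(P1)]
\item $H(\gamma)\subset g(D'(\rho(\gamma)))$;
\item $F_i\circ g=0$ for $i\in I_\infty$, and $(F_i\circ g)[\rho(\gamma)]\ge\gamma_i-C$ for $i\in I$.
\end{enumerate}
\end{definition}

By (P2), we have $g(D'(\rho(\gamma)))\subset H(\gamma-C)$. Note that cells are closed under coordinatewise minimum.

We start with solutions that have poles. The reduction used for them is that of van den Dries and Kuhlmann \cite{DK}, carried out for all weightings of the coordinates simultaneously.

\begin{lemma}\label{lem:aniso}
Let $\Lambda(w)=\sum_jc_jw_j^{d_j}$ be an additive polynomial with one monomial in each variable. One can compute either a nonzero zero of $\Lambda$ with coordinates in $k$, or a constant $A_0$ such that $v(\Lambda(w))\le\min_jd_jv(w_j)+A_0$ for all $w$.
\end{lemma}

\begin{proof}
Let $d=\max d_j$ and write $w_j=\sum_{e<d/d_j}t^eu_{je}^{d/d_j}$. The elements $\lambda_{d,e'}(\Lambda(w))$ are linear forms over $k$ in the $u_{je}$. If these forms have a nonzero common zero, they have one over $k$. Otherwise the linear map that they define has a left inverse over $k$, and the estimate follows from \eqref{eq:lambda}.
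\end{proof}

\begin{lemma}\label{lem:polar}
Let $P_1,\dots,P_n:K^s\to K$ be additive polynomials. One can compute a finite cover of $\R_{\ge0}^n$ by cones defined by inequalities $p^a\mu_i\le p^b\mu_{i'}$, and for each cone a bijection $h:K^s\to K^s$ given by additive polynomials and functions $\sigma_1,\dots,\sigma_s$ of $\mu$, with the following properties. Write $P_i(h(w))=\sum_jP_{ij}(w_j)$.
\begin{enumerate}[(a)]
\item For each $j$, either $\sigma_j=\infty$ and all $P_{ij}$ are zero, or $\sigma_j=\mu_{i(j)}/d_j$ for some index $i(j)$ and some power $d_j$ of $p$. In the second case, $\sigma_j\deg P_{ij}\le\mu_i$ on the cone whenever $P_{ij}\ne0$.
\item For each $A$ one can compute $A'$ such that, for $\mu$ in the cone,
$$v(P_i(h(w)))\ge-\mu_i-A\text{ for all }i\quad\Longrightarrow\quad v(w_j)\ge-\sigma_j-A'\text{ for all }j.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\mu$ generic if its entries are positive and no ratio $\mu_i/\mu_{i'}$ with $i\ne i'$ lies in $p^{\Z}$. For generic $\mu$ we run the following procedure, starting with $h$ equal to the identity. Write $h(w)=\sum_jh_j(w_j)$, and put
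$$\sigma_j=\min\{\mu_i/\deg P_{ij}\mid P_{ij}\ne0\}.$$
If $\sigma_j$ is finite, the minimum is attained at a unique index $i(j)$. Let $c_jw_j^{d_j}$ be the leading term of $P_{i(j)j}$, and set
$$\Lambda_i=\sum_{j:\,i(j)=i}c_jw_j^{d_j}.$$
We stop if no $\Lambda_i$ has a nonzero zero. Otherwise let $(b_j)$ be such a zero of $\Lambda_i$, with $b_j\in k$. Among the $j$ with $b_j\ne0$, choose $j_0$ for which $d=d_{j_0}$ is maximal, and replace $h_{j_0}(w)$ by
$$\sum_{j:\,i(j)=i,\ b_j\neq 0}h_j\big(b_jw^{d/d_j}\big).$$
The new $h$ is again a bijection. The new $P_{ij_0}$ has degree less than $d$, since its coefficient of $w^d$ is $\Lambda_i(b)=0$. For $i'\ne i$, the new $P_{i'j_0}$ has degree at most $\max_j(d/d_j)\deg P_{i'j}$, and this is less than $d\mu_{i'}/\mu_i$ because $\sigma_j\deg P_{i'j}<\mu_{i'}$. Hence $\sigma_{j_0}$ strictly increases, while the other $\sigma_j$ do not change.

The procedure depends on $\mu$ only through the indices $i(j)$. We may therefore arrange its runs in a finitely branching tree whose nodes carry nonempty open cones. Along a branch, for fixed $j$ and $i$, the successive values of $\sigma_j$ of the form $\mu_i/d$ have strictly decreasing $d$. So every branch is finite, and the tree is finite by K\"onig's lemma. Generic points are dense, so the closures of the cones at the leaves cover $\R_{\geq 0}^n$. Property (a) holds on them by continuity.

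For (b), fix a leaf and a rational point $\delta$ of its open cone. Take $A_0$ valid for all the $\Lambda_i$ by Lemma~\ref{lem:aniso}. Take $A_1\ge0$ with $A_1+v(c)>A_0$ for all nonzero coefficients $c$ of the $P_{ij}$. Put $\mu'=\mu+N\delta$ and $\sigma_j'=\sigma_j(\mu')$. If $cw_j^d$ is a monomial of $P_{ij}$ that does not belong to $\Lambda_i$, then $d\sigma_j\le\mu_i$ on the closed cone, with strict inequality at $\delta$. So we can choose $N\geq 1$, independently of $\mu$, such that $d\sigma'_j\le\mu_i'-A_1$ for all these monomials, and such that $N\delta_i>A_0+A$ for all $i$.

Let $\vartheta$ be the maximum of $-v(w_j)/\sigma_j'$ over those $j$ with $\sigma_j$ finite. Suppose that $\vartheta\ge1$ and that the maximum is attained at $j$, and put $i=i(j)$. Then $v(\Lambda_i(w))\le-\vartheta\mu_i'+A_0$. Every other monomial of $P_i\circ h$ takes a value of valuation at least
$$v(c)-\vartheta(\mu_i'-A_1)>-\vartheta\mu_i'+A_0.$$
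It follows that $v(P_i(h(w)))\le-\mu_i'+A_0<-\mu_i-A$. Under the hypothesis of (b) we must therefore have $\vartheta<1$. This means $v(w_j)>-\sigma_j-N\sigma_j(\delta)$ for all $j$ with $\sigma_j$ finite.
\end{proof}

Taking $\mu=0$ gives coordinates $K^s=K^{s'}\times K^{s''}$ in which the $P_i$ do not depend on the second factor and define a proper map on the first. In particular, the image of an additive polynomial map is closed.

Next we treat bounded solutions of inequalities with large $\gamma_i$.

\begin{lemma}\label{lem:compact}
Let $D=\cO^s\times\F_p^r$. One can compute $C_0$ and a finite cover of $\{\gamma\in\Z^I\mid\gamma_i\ge C_0\text{ for all }i\}$ by cells, each with a parametrisation of $H$ by a compact elementary group.
\end{lemma}

\begin{proof}
We use induction on $s$. Let $J\subset I\cup I_\infty$ be the set of $i$ for which $F_i$ is nonzero on $\cO^s$. If $J$ is empty, let $C_0$ exceed the valuations of the finitely many nonzero values of the $F_i$. Then $H(\gamma)=\cO^s\times E$, where $E\subset\F_p^r$ is the common kernel, and we take all radii to be $0$.

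Suppose that $J$ is nonempty. For $l\in J$, let $d_l$ be the least exponent occurring in the restriction of $F_l$ to $\cO^s$. If $J$ meets $I_\infty$, fix $i\in J\cap I_\infty$; call this the first case. In the second case $J\subset I$, and for each $i\in J$ we treat separately the cell on which $\gamma_i/d_i\ge\gamma_l/d_l$ for all $l\in J$.

The functions $\lambda_{d_i,e}\circ F_i$ are admissible, and one of them, say $G$, has a nonzero linear term on $\cO^s$. On $H(\gamma)$ we have $G=0$ in the first case. In the second case, \eqref{eq:lambda} gives $v(G)\ge\gamma_i/d_i-1$.

Write each factor $\cO$ as the direct sum of $t^N\cO\cong\cO$ and a finite group of polynomials. This replaces $D$ by some $\cO^s\times\F_p^{r'}$ and does not change $J$ or the $d_l$. For large $N$, every nonlinear coefficient of $G$ on $\cO^s$ then has larger valuation than some linear coefficient. After renumbering the variables and multiplying $G$ by an element of $k^\times$, we may assume that
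$$G=G_1(w_1)+\dots+G_s(w_s)+G_0(\varepsilon),\qquad\varepsilon\in\F_p^{r'},$$
where $G_1,\dots,G_s$ have coefficients in $\cO$ and $G_1$ is as in Definition~\ref{def:A}(iii). In the second case there is now an integer $c$ such that
$$v(G)\ge\rho:=\lfloor\gamma_i/d_i\rfloor-c\quad\text{on }H(\gamma).$$
We take $C_0$ large enough that $\rho\ge0$.

In both cases $G$ is integral on $H(\gamma)$, so we may replace $\F_p^{r'}$ by the subgroup $E_0=G_0^{-1}(\cO)$. Put $D_1=\cO^{s-1}\times E_0$. The formula
$$w_1=G_1^{-1}\big(y-G_2(w_2)-\dots-G_s(w_s)-G_0(\varepsilon)\big)$$
defines a bijective substitution $\cO\times D_1\to\cO^s\times E_0$, after which $G=y$. Let $H_1$ denote the system obtained by restricting the $F_l$ to $y=0$. In the first case, $H(\gamma)=\{0\}\times H_1(\gamma)$, and we conclude by induction.

In the second case, let $f_l(y)$ be the part of $F_l$ in the variable $y$. It is zero for $l\notin J$. For $l\in J$ it has no exponent below $d_l$, and its coefficients are bounded. Since $\rho\ge0$ and $\gamma_i/d_i\ge\gamma_l/d_l$, there is a constant $C_1\geq 0$ with $f_l[\rho]\ge\gamma_l-C_1$. Therefore
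$$H(\gamma)\subset B_\rho\times H_1(\gamma-C_1).$$
We increase $C_0$, apply the induction hypothesis at $\gamma-C_1$, and adjoin the factor $\cO$ with radius $\rho$.
\end{proof}

\begin{proposition}\label{prop:param}
Let $D=K^s$. One can compute $C$ and a finite cover of $\Z^I$ by cells, each with a parametrisation of $H$ with error $C$.
\end{proposition}

\begin{proof}
Let $J\subset I$. Apply Lemma~\ref{lem:polar} with $\mu=0$ to the $F_i$ with $i\in J\cup I_\infty$. We obtain coordinates $(w',w'')\in K^{s'}\times K^{s''}$ such that these $F_i$ depend only on $w'$, and $w'$ is bounded when they are all integral. After scaling, the bound is $w'\in\cO^{s'}$. Apply Lemma~\ref{lem:compact} to these $F_i$ on $\cO^{s'}$. Let $C_0\ge0$ be at least as large as the constants so obtained for all $J$.

The cells
$$\gamma_i\ge C_0\ \ (i\in J),\qquad\gamma_i\le C_0\ \ (i\in I\setminus J)$$
cover $\Z^I$. Fix one of them, and let $(w',w'')\in H(\gamma)$. Then $w'\in\cO^{s'}$, and $w'$ lies in the group parametrised by Lemma~\ref{lem:compact}. For $i\in I\setminus J$, the function $F_i(w',0)$ is bounded on $\cO^{s'}$. With $\mu_i=C_0-\gamma_i\ge0$, we thus have $v(F_i(0,w''))\ge-\mu_i-A$ for some constant $A$.

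Apply Lemma~\ref{lem:polar} to these polynomials on $K^{s''}$. Its cones become cells in $\gamma$, and (b) places $w''$ in the image of the box with radii $\lfloor-\sigma_j\rfloor-A'$. Taking the product with the parametrisation of $w'$ gives (P1).

Condition (P2) for $i\in J\cup I_\infty$ comes from Lemma~\ref{lem:compact}. For $i\in I\setminus J$, it holds on the new factors by (a). It holds on the compact factors because their radii are non-negative and $\gamma_i\le C_0$.
\end{proof}

\subsection{Duality and character sums}

Duality exchanges existential and universal quantifiers in linear conditions. Compare \cite{On}, where positive primitive formulas are shown to be equivalent to universal ones.

\begin{lemma}\label{lem:dual}
Let $S(\gamma)$ be defined by a linear condition \eqref{eq:lin}. Then $S(\gamma)$ is closed. One can compute a system $H$ of additive polynomials on some $K^s$, with the same index set $I$, and an additive polynomial map $\pi$, such that $S(\gamma)^\perp=\pi(H(1-\gamma))$ for all $\gamma$.
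\end{lemma}

\begin{proof}
Let $A=(A_i)_i$, and let $T$ be the sum of the image of $A(0,\cdot)$ and the compact group $\prod_{i\in I}B_{\gamma_i}\times0$. This image is closed by Lemma~\ref{lem:polar}, so $T$ is closed. Hence $S(\gamma)=\{x\mid A(x,0)\in T\}$ is closed.

Let $d$ be a power of $p$ bounding the degrees of the $A_i$, and write a general vector as $\phi(u)$, with $\phi_i(u)=\sum_{e<d}t^eu_{ie}^d$. By \eqref{eq:lambda}, there are additive polynomial maps $\pi$ and $\pi'$ such that
$$\psi(\phi(u)\cdot A(x,z))=\psi(x\cdot\pi(u)+z\cdot\pi'(u)).$$
Thus $\phi(u)\in T^\perp$ exactly when $\pi'(u)=0$ and $v(\phi_i(u))\ge1-\gamma_i$ for $i\in I$. These conditions define $H(1-\gamma)$. Since $T=T^{\perp\perp}$, we get $S(\gamma)=\pi(H(1-\gamma))^\perp$. Finally, $\pi(H(1-\gamma))$ is linearly definable, so it is closed by the first paragraph.
\end{proof}

\begin{corollary}\label{cor:rep}
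Let $h:D\to K^n$ be a substitution with $D\in\{K,\cO\}$. The relation
$$R_h(x,y):\iff\psi(x\cdot h(w))=\psi(yw)\text{ for all }w\in D$$
is effectively linearly definable, and for every $x$ it holds for some $y$.
\end{corollary}

\begin{proof}
The relation says that $(y,-x)$ annihilates the graph of $h$. Every continuous character of $D$ has the form $\psi(yw)$.
\end{proof}

Call $f\in\cS(D)$ \textbf{reduced} if each of its monomials has total degree at least $2$ and has some exponent prime to $p$. In the next two lemmas $D$ has no factor $\F_p$, and $n$ is the number of its factors.

\begin{lemma}\label{lem:reduced}
For $f\in\cS(D)$ one can compute a reduced $f^\natural\in\cS(D)$ and $c\in k^n$ such that $\psi(f(w))=\psi(f(0)+c\cdot w+f^\natural(w))$ on $D$.
\end{lemma}

\begin{proof}
Discard the nonconstant monomials which involve only $\cO$-coordinates and have coefficients in $t\cO$. They contribute nothing to $\psi(f)$. Only finitely many monomials in the $\cO$-coordinates alone remain, and every other monomial has a bounded nonzero exponent in some $K$-coordinate. So the powers of $p$ dividing the nonzero exponent vectors are bounded. Now replace all nonconstant monomials $aw^{p\alpha}$ by $\lambda_p(a)w^\alpha$, using \eqref{eq:lambda}, and repeat finitely many times. Then split off the linear part.
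\end{proof}

Fix a primitive $p$-th root of unity $\omega$. The next lemma is a stationary phase estimate. What matters is that it is uniform in the radius and in the linear term.

\begin{lemma}\label{lem:equi}
Given a reduced $f\in\cS(D)$, $M\in\N$ and a rational $\epsilon>0$, one can compute $\eta$ with the following property. If $\rho$ is finite and $f[\rho]\le-\eta$, then for every $y\in K^n$ the average of $\omega^{\psi(f(w)+y\cdot w)}$ over any coset of $D(\rho+M)$ in $D(\rho)$ has modulus at most $\epsilon$.
\end{lemma}

\begin{proof}
Put $h=-f[\rho]$ and $w_j=t^{\rho_j}u_j$, with $u\in\cO^n$. Then $f=t^{-h}F(u)$, where $F$ has integral coefficients and nonzero reduction $\bar F$. By Lemma~\ref{lem:window}, $\deg\bar F\le\Delta$ for a constant $\Delta$. Since $f$ is reduced, some partial derivative of $\bar F$ is nonconstant, say $\partial_1\bar F$.

Let $N=\lfloor h/2\rfloor+1$, and assume $h\ge\max(1,2M)$. If $u_1$ is replaced by $u_1+u'$ with $u'\in B_N$, the terms of degree at least $2$ in $u'$ lie in $t\cO$. So the phase changes by $\psi(t^{-h}G(u)u')$, where
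$$G=\partial_1F+t^{h+\rho_1}y_1.$$
The average over $u'$ vanishes unless $v(G(u))\ge h+1-N$, and $h+1-N\ge h/2$. The modulus in question is therefore at most $q^{Mn}$ times the Haar measure of
$$V=\{u\in\cO^n\mid v(G(u))\ge h/2\}.$$

If the constant term of $G$ is not integral, then $V$ is empty. Otherwise $\bar G$ is a nonconstant polynomial of degree at most $\Delta$. The substitution $u_j\mapsto u_j+u_1^{(\Delta+1)^{j-1}}$, for $j>1$, preserves the measure. After it, $\bar G$ has a nonzero constant leading coefficient in $u_1$, and its degree $\delta$ in $u_1$ satisfies $1\le\delta\le\Delta':=(\Delta+1)^n$. For fixed $u_2,\dots,u_n$, Weierstrass preparation writes $G$ as a unit times a monic polynomial of degree $\delta$ in $u_1$. If $v(G)\ge h/2$, then $v(u_1-\xi)\ge h/(2\delta)$ for one of its roots $\xi$. Hence $V$ has measure at most $\Delta'q^{-h/(2\Delta')}$, and this gives $\eta$.
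\end{proof}

\subsection{An AKE-principle in \texorpdfstring{$\cL_1$ and $\cL_2$}{L1 and L2}}

Fix a basic formula $\theta(x,\gamma)$ as in \eqref{eq:basic}, in $\cL_1$ or in $\cL_2$. All formulas constructed below are in the same language. We say that $u=(x,z)$ is \textbf{$C$-close at $\gamma$} if $A_i(u)=0$ for $i\in I_\infty$ and $v(A_i(u))\ge\gamma_i-C$ for $i\in I$. A formula $T(x,y)$ is \textbf{total} if $K\models\forall x\exists y\,T(x,y)$.

The first lemma says that a bounded number of points $z$, depending on $x$, serve all $\gamma$ at once. It also says that this property of the points has an existential certificate.

\begin{lemma}\label{lem:anchors}
One can compute $N$, $C_1$ and a total existential formula $T_1(x,z_1,\dots,z_N)$ with the following property. If $T_1(x,z_1,\dots,z_N)$ holds and some $(x,z)$ is $0$-close at $\gamma$, then one of the points $(x,z_a)$ is $C_1$-close at $\gamma$.
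\end{lemma}

\begin{proof}
Let $S(\gamma)$ be the group defined by \eqref{eq:lin}, and take $H$ and $\pi$ from Lemma~\ref{lem:dual}. Apply Proposition~\ref{prop:param} to $H$. Let $C_1$ be the error and $\Sigma_1,\dots,\Sigma_N$ the cells. For a cell $\Sigma_a$ with parametrisation $g:D'\to K^s$ and radius $\rho$, put
$$\Delta_a(x)=\{\delta\in\Sigma_a\mid x\text{ annihilates }\pi(g(D'(\rho(\delta))))\}.$$
By (P1), (P2) and duality, we have for $\delta\in\Sigma_a$ that
\begin{equation}\label{eq:sandwich}
x\in S(1-\delta+C_1)\ \Longrightarrow\ \delta\in\Delta_a(x)\ \Longrightarrow\ x\in S(1-\delta).
\end{equation}

Let $h_j$ be the restriction of $\pi\circ g$ to the $j$-th factor of $D'$. If this factor is infinite, choose $y_j$ with $R_{h_j}(x,y_j)$. If it is $\F_p$, put $y_j=x\cdot h_j(1)$. Then $\delta\in\Delta_a(x)$ if and only if $\delta\in\Sigma_a$, $y_j\in B_{1-\rho_j(\delta)}$ for the infinite factors, and $\psi(y_j)=0$ for the finite ones. This is a Presburger condition on $\delta$ and $\inv_1(y)$. Each $\rho_j$ is a non-decreasing function of at most one coordinate of $\delta$, so $\Delta_a(x)$ is closed under coordinatewise minimum.

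For $\delta\in\Delta_a(x)$, consider the set
$$\{A(x,z)\mid z\text{ arbitrary}\}\cap\Big(\prod_{i\in I}B_{1-\delta_i}\times0\Big).$$
It is nonempty by \eqref{eq:sandwich}, and compact because images of additive polynomial maps are closed. Since $\Delta_a(x)$ is closed under minimum, these sets have the finite intersection property. So there is a point $z_a$ such that
\begin{equation}\label{eq:anchor}
(x,z_a)\text{ is $0$-close at $1-\delta$ for every }\delta\in\Delta_a(x).
\end{equation}
If $\Delta_a(x)$ is empty, any $z_a$ will do.

Let $T_1$ assert that there are $y_j$ as above, for every cell, such that \eqref{eq:anchor} holds for all $a$. Condition \eqref{eq:anchor} is a Presburger statement about $\inv_1(y)$ and the valuations of the $A_i(x,z_a)$. By Corollary~\ref{cor:rep}, $T_1$ is therefore existential, and we have shown that it is total.

If $x\in S(\gamma)$, then $\delta=1-\gamma+C_1$ lies in some $\Sigma_a$, and hence in $\Delta_a(x)$ by \eqref{eq:sandwich}. By \eqref{eq:anchor}, the point $(x,z_a)$ is $C_1$-close at $\gamma$.
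\end{proof}

The second lemma determines the truth of $\theta$ from one close point.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item Given $C_1\in\N$, one can compute $M^*$, a total existential formula $T_2(u,y)$ and a Presburger formula $\Psi$ such that, whenever $T_2(u,y)$ holds and $u=(x,z_0)$ is $C_1$-close at $\gamma$,
$$\theta(x,\gamma)\iff\Psi(\gamma,\inv_{M^*}(y)).$$
\item Suppose that $x$ is the empty tuple, and allow the $P_l$ in \eqref{eq:basic} to be arbitrary polynomials over $k$. Then one can compute a Presburger formula equivalent to $\theta(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the two parts together. In part (2) take $u=0$ and $C_1=0$; this point is close at every $\gamma$.

\emph{Reduction to a box.} If $z$ witnesses $\theta(x,\gamma)$, then $z-z_0$ lies in $H(\gamma-C_1)$, where $H$ is the system formed by the polynomials $A_i(0,\cdot)$. Apply Proposition~\ref{prop:param} to $H$. The cell containing $\gamma-C_1$ is determined by a Presburger condition, so we may fix it. Write its elementary group as $D\times E$, where $E$ is the product of the factors $\F_p$. Let $\rho$ be the radius on $D$ at $\gamma-C_1$. We regard $g$ as a map to the space of points $(x,z)$ whose $x$-component is zero. For $\varepsilon\in E$, put $u_\varepsilon=u+g(0,\varepsilon)$, and abbreviate $g(w,0)$ to $g(w)$.

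By (P2), there is a constant $C_2\ge C_1$ such that, for $i\in I$,
\begin{equation}\label{eq:bounds}
v(A_i(u_\varepsilon))\ge\gamma_i-C_2,\qquad(A_i\circ g)[\rho]\ge\gamma_i-C_2.
\end{equation}
The equations indexed by $I_\infty$ hold at every point $u_\varepsilon+g(w)$. By (P1), $\theta(x,\gamma)$ holds if and only if, for some $\varepsilon\in E$, there is $w\in D(\rho)$ such that
\begin{align}
A_i(u_\varepsilon)+A_i(g(w))&\in b_it^{\gamma_i}+B_{\gamma_i+m}&&(i\in I),\label{eq:cosets}\\
q_l(w):=\psi\big(P_l(u_\varepsilon+g(w))\big)&=c_l&&(1\le l\le L).\label{eq:phases}
\end{align}
As $E$ is finite, we may fix $\varepsilon$.

\emph{The phases.} For $\zeta\in\F_p^L$, put $q_\zeta=\sum_l\zeta_lq_l$. We claim that
\begin{equation}\label{eq:phase}
q_\zeta(w)=q_\zeta(0)+\psi\big(y_\zeta\cdot w+f_\zeta(w)\big),
\end{equation}
where $f_\zeta\in\cS(D)$ is a computable reduced series that does not depend on $\gamma$ or on a varying $u$, and $y_\zeta$ is a vector over $K$.

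In part (2) the point $u_\varepsilon$ has coordinates in $k$. So \eqref{eq:phase} is Lemma~\ref{lem:reduced}, and $y_\zeta$ is a computable vector over $k$. In part (1), each $P_l$ is a variable or a product of two variables. Hence
$$\sum_l\zeta_lP_l(u_\varepsilon+g(w))=\sum_l\zeta_lP_l(u_\varepsilon)+u_\varepsilon\cdot h_\zeta(w)+\sum_l\zeta_lP_l(g(w))$$
for a fixed substitution $h_\zeta$. Apply Corollary~\ref{cor:rep} to the middle term, one factor of $D$ at a time, and Lemma~\ref{lem:reduced} to the last term. This gives \eqref{eq:phase}, with $y_\zeta$ tied to $u$ by a total existential formula.

Let $y$ list the coordinates of $u_\varepsilon$, the elements $A_i(u_\varepsilon)$ and the vectors $y_\zeta$, for all cells and all $\varepsilon$ and $\zeta$. Let $T_2(u,y)$ express these relations. In part (2), $y$ is instead a computable tuple over $k$, and each $q_\zeta(0)$ is computable. In part (1), each $q_\zeta(0)$ can be read from $\inv_1(y)$.

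\emph{Choice of a scale.} Put $\eta_\zeta=-f_\zeta[\rho]\in\Z\cup\{\pm\infty\}$. This is a Presburger function of $\gamma$ by Lemma~\ref{lem:window}. Define constants
$$C_2+m=M_0<M_1<\dots<M_{p^L+1}$$
such that $\eta=M_{e+1}$ satisfies Lemma~\ref{lem:equi} for every $f_\zeta$, with $M=M_e$ and $\epsilon=p^{-L-1}$. Let $M^*$ bound all these constants. There are only $p^L$ numbers $\eta_\zeta$, so one of the intervals $[M_e,M_{e+1})$ contains none of them. Which intervals have this property is a Presburger condition on $\gamma$. We may therefore fix such an $e$, and we write $M=M_e$.

The cosets of $D(\rho+M)$ in $D(\rho)$ have representatives $w^0$ with $w^0_j=\beta_jt^{\rho_j}$, where $\beta_j\in\F_q[t]$ has degree less than $M$. If $\rho_j=-\infty$ we take $w_j^0=0$. There are finitely many choices of the $\beta_j$, so we may fix a coset.

By \eqref{eq:bounds} and $M\ge C_2+m$, condition \eqref{eq:cosets} holds either on the whole coset or nowhere on it. It involves only the coefficients in degrees $\gamma_i-C_2$ to $\gamma_i+m-1$. For $A_i(u_\varepsilon)$ these are determined by $\gamma_i$, the valuation and $\ac_M$. For $A_i(g(w^0))$ they are Presburger functions of $\gamma$, by Lemma~\ref{lem:window}. Thus \eqref{eq:cosets} is a Presburger condition on $\gamma$ and $\inv_{M^*}(y)$.

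\emph{The character sum.} Let
$$Z=\{\zeta\in\F_p^L\mid\eta_\zeta<M\text{ and }y_{\zeta,j}\in B_{1-\rho_j-M}\text{ for all }j\},$$
where the condition reads $y_{\zeta,j}=0$ if $\rho_j=-\infty$. We may take $f_0=0$ and $y_0=0$, so that $0\in Z$. We claim that \eqref{eq:phases} has a solution in the coset if and only if
\begin{equation}\label{eq:test}
q_\zeta(w^0)=\sum_l\zeta_lc_l\quad\text{for all }\zeta\in Z.
\end{equation}

If $\eta_\zeta<M$, then $f_\zeta(w)-f_\zeta(w^0)$ has valuation at least $M-\eta_\zeta>0$ on the coset, so $\psi(f_\zeta)$ is constant there. Hence $q_\zeta$ is constant on the coset for $\zeta\in Z$, and \eqref{eq:test} is necessary.

Assume \eqref{eq:test}. Replace any radii equal to $-\infty$ by integers. We choose them so negative that each $\eta_\zeta$ which was $+\infty$ is at least $M_{e+1}$, and that $Z$ does not change. This only shrinks the coset, which is now compact. The proportion of its points satisfying \eqref{eq:phases} is
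$$p^{-L}\sum_{\zeta\in\F_p^L}\ \operatorname*{avg}_{w}\ \omega^{\,q_\zeta(w)-\sum_l\zeta_lc_l}.$$
Each $\zeta\in Z$ contributes $1$ to the sum. If $\eta_\zeta<M$ and $\zeta\notin Z$, we are averaging a constant multiple of a nontrivial character, which gives $0$. Every other $\zeta$ has $\eta_\zeta\ge M_{e+1}$, and contributes at most $p^{-L-1}$ in modulus by Lemma~\ref{lem:equi}. The sum is therefore at least $1-p^{-1}$, which proves the claim.

It remains to express \eqref{eq:test}. Membership in $Z$ is a Presburger condition on $\gamma$ and the $v(y_{\zeta,j})$. Let $\zeta\in Z$. Since $v(y_{\zeta,j})+\rho_j\ge1-M$, the value $\psi(y_{\zeta,j}\beta_jt^{\rho_j})$ is determined by $v(y_{\zeta,j})+\rho_j$ and $\ac_M(y_{\zeta,j})$, and it is zero when the former is positive. Since $f_\zeta[\rho]>-M$, the value $\psi(f_\zeta(w^0))$ is a Presburger function of $\gamma$ by Lemma~\ref{lem:window}. So \eqref{eq:test} is a Presburger condition on $\gamma$ and $\inv_{M^*}(y)$.

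Collecting the finitely many cases gives $\Psi$. In part (2) we substitute the computed value of $\inv_{M^*}(y)$.
\end{proof}

\begin{proposition}\label{prop:code}
For every basic formula $\theta(x,\gamma)$ one can compute $M$, a total existential formula $T(x,y)$ and a Presburger formula $\Psi$ such that
$$K\models T(x,y)\to\forall\gamma\,\big(\theta(x,\gamma)\leftrightarrow\Psi(\gamma,\inv_M(y))\big).$$
\end{proposition}

\begin{proof}
Take $T_1$ and $C_1$ from Lemma~\ref{lem:anchors}, and $T_2$ from Lemma~\ref{lem:local}(1). Let $T(x,y)$ assert that there are $z_1,\dots,z_N$ satisfying $T_1$, such that $y$ lists the elements $A_i(x,z_a)$ and, for each $a$, a tuple $y^a$ with $T_2((x,z_a),y^a)$. This formula is existential and total.

If $\theta(x,\gamma)$ holds, its witness is $0$-close at $\gamma$, so some $(x,z_a)$ is $C_1$-close at $\gamma$. Consequently, $\theta(x,\gamma)$ holds if and only if there is an $a$ for which $(x,z_a)$ is $C_1$-close at $\gamma$ and the formula of Lemma~\ref{lem:local}(1) holds for $y^a$. This is a Presburger condition on $\gamma$ and $\inv_{M^*}(y)$.
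\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ake}]
For (1), it suffices to show that the negation of an existential formula is effectively existential. By Lemma~\ref{lem:normal}, we need only negate $\exists\gamma\,(\Phi(\gamma,\delta)\wedge\theta(x,\gamma))$. By Proposition~\ref{prop:code}, its negation is equivalent to
$$\exists y\,\exists\epsilon\ \Big(T(x,y)\ \wedge\ \inv_M(y)=\epsilon\ \wedge\ \neg\exists\gamma\,\big(\Phi(\gamma,\delta)\wedge\Psi(\gamma,\epsilon)\big)\Big).$$
The last conjunct is a $\cZ$-formula, so this formula is existential.

For (2), apply (1) and Lemma~\ref{lem:normal}. If we started with a sentence, then the basic formulas have no free field variables, and Lemma~\ref{lem:local}(2) replaces them by Presburger formulas. If there are field parameters $x$, choose $y$ with $T(x,y)$ and use $\Psi$ with the integer parameters $\inv_M(y)$.

For (3), we apply the Tarski--Vaught test. Only quantifiers over the field need attention. Suppose that $K\models\exists x'\,\varphi(x,x',\delta)$, with $x$ in $k$. By (1) and Lemma~\ref{lem:normal}, there are a basic formula $\theta$ and integers $\gamma$ such that $\theta(x,x',\gamma)$ has a solution $x'$, and every solution satisfies $\varphi(x,x',\delta)$. Apart from its equations, the conditions in \eqref{eq:basic} are open in $(x',z)$. By Theorem~\ref{thm:greenberg}, there is a solution with coordinates in $k$.
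\end{proof}

\subsection{Decidability of \texorpdfstring{$\F_q((t))$ in $\cL_2$}{Fq((t)) in L2}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On input an $\cL_2$-sentence, the algorithm proceeds as follows.
\begin{enumerate}
\item Working outwards from the atomic formulas, remove the negations by Theorem~\ref{thm:ake}(1).
\item Put the resulting existential sentence in the form of Lemma~\ref{lem:normal}.
\item Replace each basic formula by the Presburger formula of Lemma~\ref{lem:local}(2).
\item Decide the resulting sentence of Presburger arithmetic.
\end{enumerate}
The module structure and the relation $v(x)\le v(y)$ are definable in $\cL_1$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Make $\varphi$ existential by Theorem~\ref{thm:ake}(1), and apply Lemma~\ref{lem:normal}. In each disjunct, absorb $x$ into the quantified tuple $z$, and add the conditions $\psi(P_l(x))=c_l$. Lemma~\ref{lem:local}(2) turns the result into a Presburger sentence.
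\end{proof}

Theorem~\ref{thm:ake}(2) gives a further consequence immediately.

\begin{corollary}
With value sort $\cZ$, the $\cL_2$-theory of $\F_q((t))$ is decidable if and only if $\cZ$ is decidable. For example, it remains decidable when the value group carries all $p$-automatic relations \cite{BHMV}.
\end{corollary}

\begin{remark}
The angular components cannot be strengthened to a predicate for the monomials $t^n$. For $m,n\ge1$, the element $t^{-m}-t^{-n}$ has the form $z^p-z$ exactly when $m/n\in p^{\Z}$. By the argument of Pheidas \cite{Ph}, such a predicate makes even the existential $\cL_1$-theory undecidable.
\end{remark}

\begin{thebibliography}{BHMV94}

\bibitem[ADF23]{ADF} S.~Anscombe, P.~Dittmann and A.~Fehm, Axiomatizing the existential theory of $\F_q((t))$, \emph{Algebra Number Theory} 17 (2023).

\bibitem[AF16]{AF16} S.~Anscombe and A.~Fehm, The existential theory of equicharacteristic henselian valued fields, \emph{Algebra Number Theory} 10 (2016), 665--683.

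\bibitem[AF26]{AF26} S.~Anscombe and A.~Fehm, Existential fragments of theories of henselian valued fields, arXiv:2601.17395.

\bibitem[AK66]{AK} J.~Ax and S.~Kochen, Diophantine problems over local fields III. Decidable fields, \emph{Ann. of Math.} 83 (1966).

\bibitem[BHMV94]{BHMV} V.~Bruy\`ere, G.~Hansel, C.~Michaux and R.~Villemaire, Logic and $p$-recognizable sets of integers, \emph{Bull. Belg. Math. Soc.} 1 (1994).

\bibitem[DS03]{DS} J.~Denef and H.~Schoutens, On the decidability of the existential theory of $\F_p[[t]]$, in \emph{Valuation theory and its applications II}, Fields Inst. Commun. 33, 2003, 43--60.

\bibitem[DK02]{DK} L.~van den Dries and F.-V.~Kuhlmann, Images of additive polynomials in $\F_q((t))$ have the optimal approximation property, \emph{Canad. Math. Bull.} 45 (2002).

\bibitem[Er65]{Er} Yu.~Ershov, On elementary theories of local fields, \emph{Algebra i Logika} 4 (1965).

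\bibitem[Gr66]{Gr} M.~J.~Greenberg, Rational points in Henselian discrete valuation rings, \emph{Publ. Math. IH\'ES} 31 (1966).

\bibitem[Ku01]{Ku01} F.-V.~Kuhlmann, Elementary properties of power series fields over finite fields, \emph{J. Symbolic Logic} 66 (2001).

\bibitem[Ku06]{Ku06} F.-V.~Kuhlmann, Additive polynomials and their role in the model theory of valued fields, in \emph{Logic in Tehran}, Lecture Notes in Logic 26, 2006, 160--203.

\bibitem[Ku16]{Ku16} F.-V.~Kuhlmann, The algebra and model theory of tame valued fields, \emph{J. Reine Angew. Math.} 719 (2016).

\bibitem[Li21]{Li} V.~Lisinski, Decidability of positive characteristic tame Hahn fields in $\cL_t$, arXiv:2108.04132.

\bibitem[On18]{On} G.~Onay, $\F_p((X))$ is decidable as a module over the ring of additive polynomials, preprint, 2018.

\bibitem[Ph87]{Ph} T.~Pheidas, An undecidability result for power series rings of positive characteristic, \emph{Proc. Amer. Math. Soc.} 99 (1987).

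\bibitem[Ro03]{Ro} T.~Rohwer, \emph{Valued difference fields as modules over twisted polynomial rings}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2003.

\bibitem[Sa87]{Sa} O.~Salon, Suites automatiques \`a multi-indices et alg\'ebricit\'e, \emph{C. R. Acad. Sci. Paris} 305 (1987).

\bibitem[We74]{We} A.~Weil, \emph{Basic number theory}, third edition, Springer, 1974.

\end{thebibliography}

\appendix

\section{More on algebraic series}\label{app}

We justify the closure and effectivity statements of Section~\ref{sec:series}. All the facts involved are standard.

After multiplication by a power of $t$, an element of $\cS(D)$ is an algebraic series $f\in\F_q[[X]]$, where $X=(t,w)$. We present it by an algorithm for its coefficients together with a nonzero polynomial $R$ such that $R(X,f)=0$. Presentations of sums and products are obtained by elimination.

\medskip
\noindent\textbf{Equality.} After removing factors $Y$, assume that $R(X,0)\ne0$. If $f\ne0$, then $R(X,f)=0$ still holds, so $f$ divides $R(X,0)$ and has order at most $\deg R(X,0)$. Thus we can test whether $f=0$. By factoring $R$, we can then arrange that $R$ is irreducible. It is separable in $Y$, since the fraction field of $\F_q[[X]]$ is separable over $\F_q(X)$.

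\medskip
\noindent\textbf{Automata.} Implicit differentiation computes the partial derivatives of $f$ in $\F_q(X,f)$. Write $f=\sum_eX^ef_e^p$, with $0\le e_i<p$. Then
$$X^ef_e^p=\prod_i\big(1-(X_i\partial_i-e_i)^{p-1}\big)f,$$
so each $f_e$ has a computable presentation. By Christol's theorem in several variables \cite{Sa}, iterating the maps $f\mapsto f_e$ produces only finitely many series. Using the equality test, we can list them, and this gives a finite automaton for the coefficients of $f$. Conversely, the series generated by an automaton is algebraic, and the proof of the same theorem computes an equation for it.

Automatic relations are effectively closed under first-order definitions involving addition, and their emptiness is decidable \cite{BHMV}. This shows that the coefficients $c_\alpha$ lie in $k$ and are computable. It also allows us to compute the minimal exponents used in Lemma~\ref{lem:window} and the finite set of $\alpha$ with $v(c_\alpha)$ below a given bound. In the same way we can extract the monomials whose exponents are divisible by $p$, and perform the operations of Definition~\ref{def:A}(iv) and Lemma~\ref{lem:reduced}.

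\medskip
\noindent\textbf{Substitution and inversion.} Let $f\in\cS(\cO)$ satisfy the irreducible equation $R(t,w,f)=0$. Let $g\in\cS(\cO)$ have integral coefficients; this includes the constants in $k\cap\cO$. The coefficients of $R$ with respect to $Y$ have no common root in $w$. So $R(t,g,Y)$ is a nonzero polynomial over $\F_q(t,w,g)$, and $f(g)$ is one of its roots. Hence $f(g)$ is algebraic, with a computable equation.

If $f$ is as in Definition~\ref{def:A}(iii), its inverse is a convergent series with integral coefficients, and it satisfies $R(t,f^{-1}(w),w)=0$. For both operations, the coefficients modulo $t^N$ are computed from the polynomial truncations of the given series.

\end{document}
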